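\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Op}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\tilde{\mathcal{R}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mX}{\mathfrak{X}}
\newcommand{\mY}{\mathfrak{Y}}
\newcommand{\mr}{\mathfrak{r}}
\newcommand{\sAo}{\mathring{\mathsf{A}}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\langle\ell\rangle}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On resonances generated by distant perturbations in a cylinder:
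a short proof of the Borisov--Golovina theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a second order elliptic operator in an infinite cylinder whose
coefficients consist of several localized profiles separated by long periodic
pieces. Borisov and Golovina proved that only finitely many resonances emerge
from a non-threshold point $\lambda_0$ lying outside the spectra of these pieces,
and found their leading terms. We give a short self-contained proof of this
theorem. Adding the eigenprojections of the single profiles to the operator
removes all resonances near $\lambda_0$. Subtracting them again identifies the
resonances with the zeroes of an explicit determinant. The matrix governing the
leading terms is Hermitian, and this also gives a smaller error term than the
original one.
\end{abstract}

\section{Introduction}

The resolvent of a self-adjoint differential operator can often be continued
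across the essential spectrum, and the poles of this continuation are called
resonances \cite{DZ}. One mechanism that produces them is a distant perturbation,
where the coefficients consist of a few localized profiles placed far from each
other. Isolated eigenvalues of such operators are well understood, both for
potential wells \cite{H} and for abstract localized perturbations \cite{B1},
\cite{B2}.

For resonances two regimes are known. When waves can propagate between the
profiles, the number of resonances near a given point may grow with the distance,
as in the one-dimensional models of \cite{BZ}, \cite{Kl}. When they cannot, the
profiles interact only by tunneling, and their eigenvalues turn into exponentially
close resonances. This was shown by Borisov, Exner and Golovina \cite{BEG} for a
strip with mixed boundary conditions, and by Lu, Marzuola and Watson \cite{LMW}
for a truncated one-dimensional crystal with a defect.

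A general theorem for the second regime is due to Borisov and Golovina
\cite[Thm.~2.2]{BG}. It covers any number of profiles in a multi-dimensional
cylinder, different periodic backgrounds, and multiple or embedded limiting
eigenvalues. Their proof is the only one we know. It decomposes every resonant
state into solutions of auxiliary transmission problems and derives an operator
equation for the data of these problems. This equation is reduced to a finite
system by means of exponential estimates for reduced resolvents at complex
energies, and the matrix of the system is then computed in terms of Jordan chains.
The continuation of the resolvent and its structure at an embedded eigenvalue are
taken from a separate work \cite{BGM}.

In this paper we prove the theorem without considering resonant states. We add to
the operator the eigenprojections of the single profiles. The single resolvents
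then have no pole at $\lambda_0$, so a slowly varying partition of unity glues
them into a uniformly bounded resolvent. A three-line computation gives a matrix
whose determinant vanishes exactly at the resonances. In this matrix the glued
resolvent stands between two exponentially small factors, and this is why its
boundedness is all we need. The leading part of the matrix is Hermitian and is
found by Green's formula. The whole argument is contained in
Sections~\ref{s:det} and~\ref{s:roots}. Section~\ref{s:aux} proves the standard
facts on a single profile, so that no result of \cite{BG} or \cite{BGM} is used.

The tools are not new. The removal of an embedded eigenvalue by adding its
projection, together with formulae (\ref{krein}), comes from the perturbation
theory of such eigenvalues, see \cite{AHS} and \cite[Sect.~3]{AHM}. Hermitian
interaction matrices with entries given by fluxes are familiar from the work of
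Helffer and Sj\"ostrand \cite{HS}. The partition of unity is that of the IMS
localization \cite[Ch.~3]{CFKS}, and the last step is the argument of Bauer and
Fike \cite{BF}. Section~\ref{s:aux} follows the usual Floquet theory \cite{Ku},
\cite{NP} and the parametrix construction of black box scattering
\cite[Ch.~4]{DZ}. Our contribution is to combine them into a proof of the theorem.

\section{Problem and results}

\subsection{Problem}

Let $\omega\subset\mathbb{R}^{d-1}$, $d\geqslant2$, be a bounded domain of class
$C^2$. The points of the cylinder $\Pi:=\mathbb{R}\times\omega$ are written as
$x=(x_1,x')$. The norm and the scalar product in $L_2(\Pi)$ are $\|\cdot\|$ and
$(\cdot,\cdot)$, and we use the pointwise notation
$|u|_2:=\sum_{|\alpha|\leqslant2}|\partial^\alpha u|$. We deal with operators
\begin{equation}\label{form}
-\sum_{i,j=1}^d\partial_iA_{ij}\partial_j
+\iu\sum_{j=1}^d(A_j\partial_j+\partial_jA_j)+A_0
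\end{equation}
with real coefficients $A_{ij},A_j\in W_\infty^1(\Pi)$, $A_0\in L_\infty(\Pi)$,
where the matrix $(A_{ij})$ is symmetric and uniformly positive definite. Such an
operator is self-adjoint and bounded below on the space $\mathring{W}_2^2(\Pi)$ of
functions in $W_2^2(\Pi)$ vanishing on $\partial\Pi$, and its graph norm is
equivalent to the norm of $W_2^2(\Pi)$.

We are given operators $\Op_{per}^{(0)},\ldots,\Op_{per}^{(n)}$ and
$\Op^{(1)},\ldots,\Op^{(n)}$, $n\geqslant2$, of form (\ref{form}). The
coefficients of $\Op_{per}^{(k)}$ are $T^{(k)}$-periodic in $x_1$. For some $a>0$,
the coefficients of $\Op^{(k)}$ are those of $\Op_{per}^{(k-1)}$ for $x_1<-a$ and
those of $\Op_{per}^{(k)}$ for $x_1>a$. We choose points $X_1<\ldots<X_n$ such
that $\ell_k:=X_{k+1}-X_k$ is a large multiple of $T^{(k)}$, and let
\begin{equation*}
\lmin:=\min_k\ell_k,\qquad \|\ell\|:=\max_k\ell_k,\qquad
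\Pi_k:=\{x\in\Pi:\ X_{k-1}+a<x_1<X_{k+1}-a\},
\end{equation*}
where $X_0:=-\infty$, $X_{n+1}:=+\infty$. Let $\Op_\ell^{(k)}$ be the translate of
$\Op^{(k)}$ by $X_k$ along the axis. The operator with distant perturbations
$\Op_\ell$ is the operator (\ref{form}) that has the coefficients of
$\Op_\ell^{(k)}$ on $\Pi_k$ for each $k$. In \cite{BG} the periodic parts of
neighbouring operators match after a fixed shift, which is included in the
distances. This reduces to our setting by translating each $\Op^{(k)}$ once and
enlarging $a$.

We study $\Op_\ell$ near a fixed point $\lambda_0\in\mathbb{R}$ as
$\lmin\to\infty$. No relation between the distances $\ell_k$ is imposed. The
letter $C$ stands for constants independent of $\ell$ and of the spectral
parameter.

\subsection{Analytic continuation}

Let $\cP$ be one of the periodic operators and $T$ be its period. The operators
$\cP(\tau):=e^{-\iu\tau x_1}\cP e^{\iu\tau x_1}$, $\tau\in\mathbb{C}$, act in
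$L_2((0,T)\times\omega)$ on $T$-periodic $W_2^2$-functions vanishing on
$\partial\Pi$. Suppose that $\lambda_0$ is an eigenvalue of $\cP(\tau_*)$ for a
real $\tau_*$. By the Rellich--Kato theorem \cite[Ch.~VII, Thm.~3.9]{Ka}, for
$\tau$ near $\tau_*$ the eigenvalues of $\cP(\tau)$ near $\lambda_0$ form finitely
many holomorphic branches $E_p(\tau)$. The eigenfunctions $\Psi_p(\cdot,\tau)$ can
be chosen holomorphic in the $W_2^2$-norm and orthonormal for real $\tau$. We
assume the following.
\begin{itemize}
\item[(A1)] $\lambda_0$ is not in the spectrum of $\Op_{per}^{(k)}$ for
$k=1,\ldots,n-1$.
\item[(A2)] For $\cP=\Op_{per}^{(0)}$ and $\cP=\Op_{per}^{(n)}$ we have
$E_p'(\tau_*)\ne0$ for all such $\tau_*$ and $p$.
\end{itemize}
For $n\geqslant3$, condition (A1) follows from the assumption in \cite{BG} that
$\lambda_0$ is outside the essential spectra of $\Op^{(2)},\ldots,\Op^{(n-1)}$,
since these contain the spectra of the adjacent periodic operators. For $n=2$ it
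is contained in the choice of the number $\gamma$ in \cite[Sect.~2.3]{BG}.
Condition (A2) is the one imposed in \cite[Sect.~2.2]{BG}.

Let $\varrho_b$ be the characteristic function of $\{|x_1|<b\}$. We shall see that
the operators $\varrho_b(\Op_\ell-\lambda)^{-1}\varrho_b$, $b>0$, continue
meromorphically from $\IM\lambda>0$ into a fixed disc centered at $\lambda_0$. As
in \cite{BG}, a \emph{resonance} is a point, real or not, at which this
continuation has a pole for some $b$.

\subsection{Behavior at infinity}

By (A1) and (A2), the operator $\cP(\tau)-\lambda_0$ is invertible for all real
$\tau$ except finitely many modulo $2\pi/T$. By the analytic Fredholm theorem,
recalled in Section~\ref{s:aux}, its inverse is meromorphic in
$\tau\in\mathbb{C}$. We call the poles the \emph{exponents} of $\cP$. They form a
$2\pi/T$-periodic set. Since $\cP(\tau)^*=\cP(\overline\tau)$, complex conjugation
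preserves this set and the orders of the poles.

The operators $\Op_{per}^{(1)},\ldots,\Op_{per}^{(n-1)}$ have no real exponents.
Let $\mr>0$ be the least value of $|\IM\tau|$ over their exponents. Let
$\varkappa$ be the highest order of their poles with $|\IM\tau|=\mr$, that is, the
maximal length of the corresponding Jordan chains. (If there are no exponents, we
take any $\mr>0$ and $\varkappa=1$.) We fix any $\gamma\in(\mr,2\mr)$ such that
these operators have no exponents with $\mr<|\IM\tau|\leqslant\gamma$. We also fix
$\beta\in(0,\gamma/2]$ such that none of
$\Op_{per}^{(0)},\ldots,\Op_{per}^{(n)}$ has exponents with
$0<|\IM\tau|\leqslant\beta$.

A \emph{Floquet solution} for $\cP$ with exponent $\tau$ and degree at most $m$ is
a solution of $(\cP-\lambda_0)\varphi=0$ that vanishes on $\partial\Pi$ and has
the form $e^{\iu\tau x_1}\sum_{s=0}^m x_1^s\Phi_s(x)$ with $T$-periodic
$W_2^2$-functions $\Phi_s$. The next lemma is classical, cf.\ \cite[Ch.~5]{NP}. We
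prove it in Section~\ref{s:aux}.

\begin{lemma}\label{lm:tails}
Let $\phi$ be an eigenfunction of $\Op^{(k)}$ with eigenvalue $\lambda_0$. Then
\begin{equation}\label{beta}
e^{\beta|x_1|}|\phi|_2\in L_2(\Pi).
\end{equation}
If $k<n$, there is a finite sum $\phi^+$ of Floquet solutions for
$\Op_{per}^{(k)}$, and if $k>1$, there is a finite sum $\phi^-$ of Floquet
solutions for $\Op_{per}^{(k-1)}$, with $\IM\tau=\pm\mr$ respectively and degrees
at most $\varkappa-1$, such that
\begin{equation}\label{tails}
e^{\gamma|x_1|}|\phi-\phi^\pm|_2\in L_2(\Pi\cap\{\pm x_1>0\}).
\end{equation}
\end{lemma}

Since $\gamma/2<\mr$, it follows that
\begin{equation}\label{half}
e^{\gamma x_1/2}|\phi|_2\in L_2(\Pi)\quad\text{if }k<n,\qquad
e^{-\gamma x_1/2}|\phi|_2\in L_2(\Pi)\quad\text{if }k>1.
\end{equation}

\subsection{Main result}

The spaces $\ker(\Op^{(k)}-\lambda_0)$ are finite-dimensional, see
Lemma~\ref{lm:single}. We choose an orthonormal basis in each of them and list all
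these functions as $\phi_1,\ldots,\phi_N$. Let $k(j)$ be the number of the
operator to which $\phi_j$ belongs, and let $u_j$, $u_j^\pm$ be the translates of
$\phi_j$, $\phi_j^\pm$ by $X_{k(j)}$.

Using the coefficients of $\Op_\ell$, we define the flux through a cross-section:
\begin{equation*}
[u,v]_t:=\int_\omega\big(u\,\overline{\partial_\nu v}
-\overline{v}\,\partial_\nu u\big)\Big|_{x_1=t}dx',\qquad
\partial_\nu:=-\sum_{i=1}^dA_{1i}\partial_i+\iu A_1.
\end{equation*}
For $u$, $v$ vanishing on $\partial\Pi$, Green's formula reads
\begin{equation}\label{green}
\int_{s<x_1<t}\Big(\overline{v}\,(\Op_\ell-\lambda_0)u
-u\,\overline{(\Op_\ell-\lambda_0)v}\Big)dx=[u,v]_s-[u,v]_t.
\end{equation}
Thus the flux of two solutions of $(\Op_\ell-\lambda_0)u=0$ in the periodic piece
$\Pi_k\cap\Pi_{k+1}$ is the same through all cross-sections of this piece, and we
denote it by $[u,v]$. The \emph{interaction matrix} $\sAo=\sAo(\ell)$ is the
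Hermitian $N\times N$ matrix with the entries
\begin{equation}\label{A}
\sAo_{ij}:=[u_j^+,u_i^-],\qquad \sAo_{ji}:=\overline{\sAo_{ij}}
\qquad\text{if}\quad k(i)=k(j)+1,
\end{equation}
all other entries being zero. Let $\Lambda_1(\ell),\ldots,\Lambda_N(\ell)$ be its
eigenvalues, repeated according to multiplicity.

\begin{theorem}\label{th}
Assume {\rm(A1)} and {\rm(A2)}. There is a disc $\Xi$ centered at $\lambda_0$ and
independent of $\ell$ such that, for large $\lmin$, the set of resonances of
$\Op_\ell$ in $\Xi$ is $\{\lambda_1(\ell),\ldots,\lambda_N(\ell)\}$, where the
numbers $\lambda_j(\ell)$ are not necessarily distinct and
\begin{equation}\label{asym}
\lambda_j(\ell)=\lambda_0+\Lambda_j(\ell)+O\big(e^{-\gamma\lmin}\big).
\end{equation}
Moreover,
\begin{equation}\label{size}
\max_j|\Lambda_j(\ell)|=\|\sAo(\ell)\|\leqslant C\lmin^{\varkappa-1}e^{-\mr\lmin},
\end{equation}
and there are operators for which all $\Lambda_j$ have exactly this order.
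\end{theorem}

For $N=0$ the theorem says that $\Xi$ contains no resonances. For $N\geqslant1$ we
recover the formulation of \cite[Thm.~2.2]{BG}. We let
\begin{equation*}
\eta:=\|\ell\|^{\varkappa}e^{-\mr\lmin},\qquad
\vartheta:=\eta^{1-\frac1N}e^{-\frac{\gamma}{N}\lmin}.
\end{equation*}

\begin{corollary}[Borisov, Golovina]
Let $\{1,\ldots,N\}$ be split into groups $L_p$ such that
$|\Lambda_i-\Lambda_j|\leqslant C\vartheta$ within a group and
$|\Lambda_i-\Lambda_j|\geqslant\mu(\ell)\vartheta$ for different groups, where
$\mu(\ell)\to+\infty$. For large $\lmin$, the operator $\Op_\ell$ has at most $N$
resonances in $\Xi$. For each $p$, at least one and at most $\#L_p$ of them have
the asymptotics $\lambda_0+\Lambda_i+O(\vartheta)$, $i\in L_p$. All $\Lambda_i$
are $O(\eta)$, and the rate $\mr$ in this estimate cannot be increased in general.
\end{corollary}

\begin{proof}
We have $e^{-\gamma\lmin}\leqslant\eta$ and hence
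$e^{-\gamma\lmin}\leqslant\vartheta$. Let $i\in L_p$. By (\ref{asym}), the
quantity $|\lambda_j-\lambda_0-\Lambda_i|$ is $O(\vartheta)$ for $j\in L_p$ and is
at least $(\mu(\ell)-C)\vartheta$ for $j\notin L_p$. The other claims are
immediate from the theorem.
\end{proof}

Two points of comparison with \cite{BG} need a comment. The first is the form of
the matrix. In \cite{BG} the functions $\phi_j^\pm$ are expanded over bases
$\varphi_{ms}^\pm$ of Floquet solutions built from Jordan chains. For $k(j)=k$,
$k(i)=k+1$ one writes
$\phi_j^+(x_1+\ell_k,x')=\sum e^{\iu\tau_m\ell_k}B_{jms}(\ell_k)\varphi_{ms}^+(x)$
with polynomials $B_{jms}$, and $\phi_i^-=\sum\alpha_{iqt}\varphi_{qt}^-$. Then
(\ref{A}) becomes
\begin{equation*}
\sAo_{ij}=\sum_{m,s,q,t}e^{\iu\tau_m\ell_k}\,\overline{\alpha_{iqt}}\,
K_{msqt}\,B_{jms}(\ell_k),\qquad K_{msqt}:=[\varphi_{ms}^+,\varphi_{qt}^-],
\end{equation*}
where the flux is taken for $\Op_{per}^{(k)}$. This is the matrix of \cite{BG},
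with the constants $K$ as they arise in the proof of \cite[Lemma~5.2]{BG}. The
closed formula for $K$ printed in \cite[Sect.~2.4]{BG} has to be read as this
flux. As printed, it omits the term coming from the derivative of
$e^{\iu\tau x_1}$ and would give $K=0$ in the example of
Subsection~\ref{ss:sharp}. Also, $K$ should be conjugated in the blocks above the
diagonal.

The second point is that the estimate $\Lambda_i=O(\eta)$ is called order sharp in
\cite{BG}. This is true of the exponential rate over the whole class of operators,
and we prove it in that sense. It cannot be true of the power of $\|\ell\|$, since
(\ref{size}) gives $\Lambda_i=O(\eta/\|\ell\|)$. Nor can it hold for each
individual operator, since $\sAo=0$ for $N=1$.

\section{Auxiliary statements}\label{s:aux}

Nothing in this section depends on $\ell$. We use two textbook facts. The first is
the analytic Fredholm theorem \cite[Thm.~C.8]{DZ}: if a holomorphic family of
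Fredholm operators on a connected open set is invertible at one point, then its
inverse is meromorphic, and the coefficients of the principal parts have finite
rank. The second concerns the Gelfand transform and its inverse \cite{Ku},
\cite[Ch.~3]{NP},
\begin{equation}\label{gelfand}
\hat u(x,\tau):=\sum_{m\in\mathbb{Z}}e^{-\iu\tau(x_1+mT)}u(x_1+mT,x'),\qquad
u(x)=\frac{T}{2\pi}\int_{-\pi/T}^{\pi/T}e^{\iu\tau x_1}\hat u(x,\tau)\,d\tau.
\end{equation}
This transform is unitary in $L_2$ up to a constant factor. It maps
$\mathring{W}_2^2(\Pi)$ isomorphically onto the space of square integrable
functions of $\tau\in(-\pi/T,\pi/T)$ with values in the domain of $\cP(\tau)$, and
it turns $\cP$ into $\cP(\tau)$.

\begin{proof}[Proof of Lemma~\ref{lm:tails}]
The two outlets are treated in the same way, and we take the right one. Let
$\cP:=\Op_{per}^{(k)}$ and $u:=\chi\phi$, where $\chi(x_1)$ is smooth, vanishes
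for $x_1<a$ and equals one for $x_1>a+1$. The function $f:=(\cP-\lambda_0)u$ has
bounded support, so $\hat f$ is entire in $\tau$. Hence
$\hat u=(\cP(\tau)-\lambda_0)^{-1}\hat f$ extends meromorphically to $\mathbb{C}$.
It has no real poles because it is locally square integrable on the real line.

The integrand in (\ref{gelfand}) is $2\pi/T$-periodic in $\tau$, so we can move
the contour to a line $\IM\tau=c>0$ free of exponents. The new integral is
$e^{-cx_1}$ times a function in $W_2^2(\Pi)$. A pole of order $m$ between the two
lines contributes a residue of $e^{\iu\tau x_1}\hat u$. This residue is a Floquet
solution of degree at most $m-1$, since
$(\cP-\lambda_0)e^{\iu\tau x_1}\hat u=e^{\iu\tau x_1}\hat f$ is entire. The choice
$c=\beta$ gives (\ref{beta}), and for $k<n$ the choice $c=\gamma$ gives
(\ref{tails}).
\end{proof}

For a weight $w(x_1)\geqslant1$, let $\mX(w)$ and $\mY(w)$ be the spaces with the
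norms $\|wf\|$ and $\|w^{-1}|u|_2\|$. We say that a resolvent is
\emph{$w$-regular} if, as an operator from $\mX(w)$ into $\mY(w)$, it continues
holomorphically from $\IM\lambda>0$ into a disc centered at $\lambda_0$.

\begin{lemma}\label{lm:per}
The resolvent of $\Op_{per}^{(k)}$ is $1$-regular for $0<k<n$ and
$e^{\beta|x_1|}$-regular for $k\in\{0,n\}$.
\end{lemma}

\begin{proof}
The first claim follows from (A1). Let $\cP=\Op_{per}^{(k)}$, $k\in\{0,n\}$. By
(A2), modulo $2\pi/T$ there are finitely many branches $E_p$ passing through
$\lambda_0$, and they have holomorphic local inverses $t_p(s)$. For small
$\delta>0$ these branches exhaust the eigenvalues of $\cP(\tau)$,
$\tau\in\mathbb{R}$, in $J:=[\lambda_0-\delta,\lambda_0+\delta]$, and
$|\IM t_p(s)|<\beta$ for $|s-\lambda_0|\leqslant\delta$. In a neighbourhood of
this disc the functions $\psi_p(s):=e^{\iu t_p(s)x_1}\Psi_p(\cdot,t_p(s))$ are
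therefore holomorphic with values in $\mY(e^{\beta|x_1|})$. The Gelfand transform
and the substitution $\tau=t_p(s)$ give, for $\IM\lambda>0$ and
$f\in\mX(e^{\beta|x_1|})$,
\begin{equation*}
(\cP-\lambda)^{-1}f=(\cP-\lambda)^{-1}\mathbf{1}_{\mathbb{R}\setminus J}(\cP)f
+\frac{T}{2\pi}\sum_p\operatorname{sgn}t_p'(\lambda_0)
\int_J\frac{\big(f,\psi_p(\overline{s})\big)\psi_p(s)}{s-\lambda}\,t_p'(s)\,ds.
\end{equation*}
We replace the path $J$ by the lower half of the circle $|s-\lambda_0|=\delta$.
Then all terms are holomorphic in $|\lambda-\lambda_0|<\delta$.
\end{proof}

We let $w^{(1)}:=e^{\beta\max\{-x_1,0\}}$, $w^{(n)}:=e^{\beta\max\{x_1,0\}}$ and
$w^{(k)}:=1$ for $1<k<n$.

\begin{lemma}\label{lm:single}
The orthogonal projection $P^{(k)}$ onto $\ker(\Op^{(k)}-\lambda_0)$ has finite
rank, and the resolvent of $\Op^{(k)}+P^{(k)}$ is $w^{(k)}$-regular.
\end{lemma}

\begin{proof}
We take smooth real functions of $x_1$ with $\chi_-^2+\chi_0^2+\chi_+^2=1$, where
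$\chi_0$ has compact support and $\chi_\pm$ is supported in $\{\pm x_1>a\}$. For
$y>0$ we let
\begin{equation*}
\cQ(\lambda):=\chi_-(\Op_{per}^{(k-1)}-\lambda)^{-1}\chi_-
+\chi_0(\Op^{(k)}-\iu y)^{-1}\chi_0
+\chi_+(\Op_{per}^{(k)}-\lambda)^{-1}\chi_+.
\end{equation*}
By Lemma~\ref{lm:per}, this operator from $\mX(w^{(k)})$ into $\mY(w^{(k)})$ is
holomorphic in the union of the upper half-plane and a disc centered at
$\lambda_0$. We have $(\Op^{(k)}-\lambda)\cQ(\lambda)=I+\cK(\lambda)$, where $\cK$
is obtained from $\cQ$ by replacing the left factors $\chi_\pm$ and $\chi_0$ with
$[\Op^{(k)},\chi_\pm]$ and $[\Op^{(k)},\chi_0]+(\iu y-\lambda)\chi_0$. These are
first order operators whose coefficients are bounded and have bounded support, so
$\cK(\lambda)$ is compact in $\mX(w^{(k)})$. For $\lambda=\iu y$ the three
resolvents are $O(y^{-1/2})$ as operators from $L_2(\Pi)$ into $W_2^1(\Pi)$, and
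we fix $y$ so that $\|\cK(\iu y)\|<1$. By the analytic Fredholm theorem,
$(\Op^{(k)}-\lambda)^{-1}=\cQ(I+\cK)^{-1}$ continues meromorphically, with a
principal part of finite rank at $\lambda_0$.

By the spectral theorem, $(\lambda_0-\lambda)(\Op^{(k)}-\lambda)^{-1}\to P^{(k)}$
strongly for $\lambda=\lambda_0+\iu t$, $t\to+0$. Hence this principal part equals
$P^{(k)}/(\lambda_0-\lambda)$. Since $\mX(w^{(k)})$ is dense in $L_2(\Pi)$, the
rank of $P^{(k)}$ is finite. It remains to note that
\begin{equation*}
(\Op^{(k)}+P^{(k)}-\lambda)^{-1}=(\Op^{(k)}-\lambda)^{-1}
-\frac{P^{(k)}}{\lambda_0-\lambda}+\frac{P^{(k)}}{\lambda_0+1-\lambda}.\qedhere
\end{equation*}
\end{proof}

\section{Resonances as zeroes of a determinant}\label{s:det}

We now begin the proof of Theorem~\ref{th}. From here on $\lmin$ is large, and
\begin{equation*}
z:=\lambda-\lambda_0,\qquad \eps:=e^{-\gamma\lmin/2},\qquad
w:=e^{\beta\dist(x_1,[X_1,X_n])},\qquad \mX:=\mX(w),\qquad \mY:=\mY(w).
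\end{equation*}
For each $k$ we have
\begin{equation}\label{weights}
w^{(k)}(x_1-X_k)\leqslant w(x_1)\leqslant e^{\beta|x_1-X_k|}.
\end{equation}

\subsection{An operator without resonances}

Let $P_k:=\sum_{k(j)=k}(\cdot,u_j)u_j$ be the translate of $P^{(k)}$, and
\begin{equation*}
\tilde\Op_\ell:=\Op_\ell+P_1+\ldots+P_n,\qquad
\tR(\lambda):=(\tilde\Op_\ell-\lambda)^{-1}.
\end{equation*}

\begin{lemma}\label{lm:glue}
There is $\delta_0\in(0,\frac12]$ independent of $\ell$ such that
$\tR(\lambda):\mX\to\mY$ continues holomorphically from $\IM\lambda>0$ into the
disc $|z|<\delta_0$, and its norm there is at most $C$.
\end{lemma}

\begin{proof}
Enlarging the weight does not increase the norm of an operator from $\mX(\cdot)$
into $\mY(\cdot)$. By Lemma~\ref{lm:single} and (\ref{weights}), the statement is
therefore true for the operators
$\cR_k(\lambda):=(\Op_\ell^{(k)}+P_k-\lambda)^{-1}$.

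We take smooth functions $\zeta_k(x_1)\in[0,1]$ with $\sum_{k=1}^n\zeta_k^2=1$ and
$\zeta_k(X_k)=1$. We choose them so that they vary only in the middle thirds of
the intervals $(X_m,X_{m+1})$ and $|\zeta_k'|+|\zeta_k''|\leqslant C/\lmin$. Since
$\zeta_k$ is supported in $\Pi_k$,
\begin{gather*}
(\tilde\Op_\ell-\lambda)\zeta_k=\zeta_k(\Op_\ell^{(k)}+P_k-\lambda)+\cD_k,\\
\cD_k:=[\Op_\ell^{(k)},\zeta_k]+(1-\zeta_k)P_k-P_k(1-\zeta_k)
+\sum_{m\ne k}P_m\zeta_k.
\end{gather*}
We claim that $\|\cD_k\|_{\mY\to\mX}\to0$. The commutator is a first order
operator whose coefficients are $O(1/\lmin)$ and are supported where $w=1$. The
rest is a fixed number of operators $\pm(\cdot,g)h$, each of norm at most
$\|wg\|\,\|wh\|$. Here one of the functions $g$, $h$ is some $u_j$, and the other
is $u_j$ times a cut-off function vanishing for $|x_1-X_{k(j)}|<\lmin/3$. By
(\ref{beta}) and (\ref{weights}), one factor is bounded and the other tends to
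zero. This proves the claim.

For $\IM\lambda>0$ we have
$(\tilde\Op_\ell-\lambda)\sum_k\zeta_k\cR_k\zeta_k=I+\sum_k\cD_k\cR_k\zeta_k$.
Hence, on $\mX$,
\begin{equation*}
\tR=\Big(\sum_k\zeta_k\cR_k\zeta_k\Big)
\Big(I+\sum_k\cD_k\cR_k\zeta_k\Big)^{-1}.
\end{equation*}
By the Neumann series, the right hand side is holomorphic and uniformly bounded in
the whole disc.
\end{proof}

This proves Theorem~\ref{th} for $N=0$, and we assume from now on that
$N\geqslant1$.

\subsection{Reduction to a matrix equation}

Let $v_j:=(\Op_\ell-\lambda_0)u_j$. Then
\begin{equation}\label{vj}
v_j=0\quad\text{in }\Pi_{k(j)},\qquad |v_j|\leqslant C|u_j|_2\quad\text{in }\Pi.
\end{equation}
For $c\in\mathbb{C}^N$ we let $Uc:=\sum_jc_ju_j$ and $Vc:=\sum_jc_jv_j$, so that
$\tilde\Op_\ell=\Op_\ell+UU^*$. By (\ref{beta}) and (\ref{weights}), the operators
$U$ and $V$ act into $\mX$. Their $L_2$-adjoints $U^*$ and $V^*$ thus extend
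continuously to $\mY$.

For $k(j)<k(i)$, relations (\ref{half}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{overlap}
\int_\Pi|u_j|_2\,|u_i|\,dx\leqslant Ce^{-\gamma(X_{k(i)}-X_{k(j)})/2}
\leqslant C\eps^{k(i)-k(j)}.
\end{equation}
In particular, the Gram matrix $\sG:=U^*U$ equals $I+O(\eps)$, and $\sG-z$ is
invertible for $|z|<\delta_0$.

\begin{lemma}\label{lm:det}
The resolvent $\cR(\lambda):=(\Op_\ell-\lambda)^{-1}:\mX\to\mY$ continues
meromorphically into the disc $|z|<\delta_0$. The resonances in this disc are
exactly the points $\lambda_0+z$ with
\begin{equation}\label{det}
\det\sF(z)=0,\qquad \sF(z):=z(\sG-z)-U^*V+V^*\tR(\lambda_0+z)V.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\sM:=U^*\tR U$ is holomorphic in the disc. For $\IM\lambda>0$ the
resolvent identities $\cR-\tR=\tR UU^*\cR=\cR UU^*\tR$ imply
\begin{equation}\label{krein}
(I-\sM)^{-1}=I+U^*\cR U,\qquad \cR=\tR+\tR U(I-\sM)^{-1}U^*\tR.
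\end{equation}
The second formula continues $\cR$ meromorphically. The two formulae together show
that $\cR$ and $(I-\sM)^{-1}$ have the same poles, namely, the zeroes of
$\det(I-\sM)$. These poles are the resonances. Indeed, $\varrho_bf\to f$ in $\mX$
as $b\to\infty$, so a non-zero Laurent coefficient of $\cR$ remains non-zero when
multiplied on both sides by $\varrho_b$ with large $b$.

Next, $(\tilde\Op_\ell-\lambda)U=U(\sG-z)+V$. For $\IM\lambda>0$ we apply the
resolvent of $\tilde\Op_\ell$ to this identity at $\lambda$ and at
$\overline\lambda$, and take the adjoint in the second case:
\begin{equation*}
\tR U(\sG-z)=U-\tR V,\qquad (\sG-z)U^*\tR=U^*-V^*\tR.
\end{equation*}
Therefore,
\begin{equation*}
(\sG-z)\sM(\sG-z)=(\sG-z)U^*(U-\tR V)=(\sG-z)\sG-U^*V+V^*\tR V.
\end{equation*}
Subtracting $(\sG-z)^2$, we get $(\sG-z)(\sM-I)(\sG-z)=\sF(z)$. By analyticity
this holds in the whole disc, so $\det(I-\sM)$ and $\det\sF$ have the same zeroes.
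\end{proof}

\section{Behavior of the roots of equation (\ref{det})}\label{s:roots}

To complete the proof, we compare $\sF(z)$ with $z-\sAo$ and then locate the
roots. An example at the end shows that (\ref{size}) is sharp.

\subsection{Asymptotics for the matrix $\sF$}

\begin{lemma}\label{lm:matrix}
Estimate {\rm(\ref{size})} holds, and for $|z|<\delta_0$,
\begin{equation}\label{F}
\sF(z)=z-\sAo+\sE(z),\qquad \|\sE(z)\|\leqslant C_1(|z|^2+\eps^2),
\end{equation}
with a constant $C_1$ independent of $z$ and $\ell$.
\end{lemma}

\begin{proof}
Outside $\Pi_k$ we have $\dist(x_1,[X_1,X_n])\leqslant|x_1-X_k|-\lmin+a$. Since
$\beta\leqslant\gamma/2$, this gives $w\leqslant C\eps e^{\gamma|x_1-X_k|/2}$
there. The set $\Pi\setminus\Pi_k$ has a right part only for $k<n$ and a left part
only for $k>1$. Hence, by (\ref{half}) and (\ref{vj}),
\begin{equation}\label{outside}
\big\|w|u_j|_2\big\|_{L_2(\Pi\setminus\Pi_{k(j)})}\leqslant C\eps,\qquad
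\|wv_j\|\leqslant C\eps.
\end{equation}
Lemma~\ref{lm:glue} now yields $V^*\tR V=O(\eps^2)$, while
$z(\sG-z)=z+O(|z|^2+\eps^2)$. So (\ref{F}) reduces to $U^*V=\sAo+O(\eps^2)$. Both
$\sAo$ and $U^*V=U^*(\Op_\ell-\lambda_0)U$ are Hermitian, and it suffices to
consider the entries $(U^*V)_{ij}=(v_j,u_i)$ with $k(i)\geqslant k(j)=:k$.

If $k(i)=k$, the integration is over $\Pi\setminus\Pi_k$, and the entry is
$O(\eps^2)$ by (\ref{outside}). If $k(i)\geqslant k+2$, it is $O(\eps^2)$ by
(\ref{overlap}). Let $k(i)=k+1$ and $X_k+a<t<X_{k+1}-a$. Formula (\ref{green}) on
$\{x_1>t\}$ gives
\begin{equation*}
(v_j,u_i)=[u_j,u_i]+\int_{x_1<t}v_j\overline{u_i}\,dx
+\int_{x_1>t}u_j\overline{v_i}\,dx.
\end{equation*}
By (\ref{vj}), only the points outside $\Pi_k\cup\Pi_{k+1}$ contribute to these
two integrals, so they are $O(\eps^2)$ by (\ref{outside}). Further,
\begin{equation*}
[u_j,u_i]=\sAo_{ij}+[u_j-u_j^+,u_i]+[u_j^+,u_i-u_i^-].
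\end{equation*}
Each flux here can be computed on any cross-section $x_1=t$ of
$\Pi_k\cap\Pi_{k+1}$. By the trace theorem it is at most $C$ times the product of
the $W_2^2$-norms of its two arguments on $\{|x_1-t|<1\}$. For $[u_j-u_j^+,u_i]$
we take $t=X_{k+1}-a-1$, and for $[u_j^+,u_i-u_i^-]$ we take $t=X_k+a+1$. In both
cases one norm is bounded and the other is $O(e^{-\gamma\ell_k})=O(\eps^2)$ by
(\ref{tails}). This proves (\ref{F}).

Finally, we compute $\sAo_{ij}=[u_j^+,u_i^-]$ at $t=X_k+a+1$. There the norm of
$u_j^+$ is bounded, and that of $u_i^-$ is
$O(\ell_k^{\varkappa-1}e^{-\mr\ell_k})$ by the form of the Floquet solutions. The
function $s^{\varkappa-1}e^{-\mr s}$ decreases for large $s$, and (\ref{size})
follows.
\end{proof}

\subsection{Asymptotics for the roots}

We fix $\delta\in(0,\delta_0)$ with $C_1\delta\leqslant\frac12$ and let
$\Xi:=\{|\lambda-\lambda_0|<\delta\}$. Consider the holomorphic functions
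\begin{equation*}
f_s(z):=\det\big(z-\sAo+s\sE(z)\big),\qquad 0\leqslant s\leqslant1.
\end{equation*}
Since $\sAo$ is Hermitian, $|(z-\sAo)c|\geqslant\min_j|z-\Lambda_j|\,|c|$ for all
$c\in\mathbb{C}^N$. Hence each zero of $f_s$ with $|z|<\delta$ satisfies
\begin{equation}\label{bf}
\min_j|z-\Lambda_j|\leqslant\|\sE(z)\|\leqslant C_1(|z|^2+\eps^2).
\end{equation}
By (\ref{size}) and $\gamma/2<\mr$ we have $|\Lambda_j|\leqslant C\eps$. So
(\ref{bf}) gives $|z|\leqslant C\eps+|z|/2$, that is, $z=O(\eps)$. Substituting
this back into (\ref{bf}), we get $\min_j|z-\Lambda_j|<C_2\eps^2$ with $C_2$
independent of $s$ and $\ell$.

Thus all these zeroes lie in the union $\Omega$ of the open discs of radius
$C_2\eps^2$ centered at $\Lambda_1,\ldots,\Lambda_N$. For large $\lmin$ the
closure of $\Omega$ lies in $\{|z|<\delta\}$, so no $f_s$ vanishes on
$\partial\Omega$. By Rouch\'e's theorem, the number of zeroes of $f_s$ in a
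connected component of $\Omega$, counted with their orders, does not depend on
$s$. Hence in each component $f_1=\det\sF$ has as many zeroes as
$f_0=\prod_j(z-\Lambda_j)$. The diameter of a component is at most $2NC_2\eps^2$.
Therefore $\det\sF$ has exactly $N$ zeroes $z_1,\ldots,z_N$ in $\{|z|<\delta\}$,
and they can be numbered so that
\begin{equation*}
|z_j-\Lambda_j|\leqslant2NC_2\eps^2=2NC_2e^{-\gamma\lmin}.
\end{equation*}
By Lemma~\ref{lm:det}, the resonances in $\Xi$ are the points
$\lambda_j:=\lambda_0+z_j$. This proves (\ref{asym}).

\subsection{Sharpness}\label{ss:sharp}

Let $d=2$, $\omega=(0,\pi)$, $n=3$ and $\Op^{(k)}=-\Delta+q_k(x_1)$, with all
periods equal to one. We take $q_2=q_3=-1$ for $|x_1|<1$ and $q_2=q_3=0$
otherwise. Let $-h^2$, $h>0$, be the lowest eigenvalue of $-d^2/dx_1^2+q_2$. Its
positive normalized eigenfunction equals $ce^{-h|x_1|}$ for $|x_1|>1$, with $c>0$.
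We let $q_1=-1-h^2$ for $x_1<0$, $q_1=0$ for $x_1>0$, and $\lambda_0:=1-h^2$.

The variables separate. The operator $\Op_{per}^{(0)}=-\Delta-1-h^2$ has the
spectrum $[-h^2,\infty)$, and the critical values of its branches are $m^2-1-h^2$,
$m\in\mathbb{N}$. The point $\lambda_0$ is not one of them, and it is an interior
point of the essential spectrum of $\Op_\ell$. The other periodic operators equal
$-\Delta$. Their spectrum is $[1,\infty)$, and their exponents modulo $2\pi$ are
the simple poles $\pm\iu\sqrt{m^2-\lambda_0}$. So (A1), (A2) and all assumptions
of \cite{BG} hold, with $\mr=h$ and $\varkappa=1$.

The operator $\Op^{(1)}$ has no eigenvalues, while $\lambda_0$ is a simple
eigenvalue of $\Op^{(2)}=\Op^{(3)}$ with
$\phi^\pm=c\sqrt{2/\pi}\,e^{\mp hx_1}\sin x_2$. Hence $N=2$, and (\ref{A}) gives
\begin{equation*}
\sAo=-2hc^2e^{-h\ell_2}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Lambda_{1,2}=\mp2hc^2e^{-h\ell_2}.
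\end{equation*}
For $\ell_1=\ell_2$ both eigenvalues have exactly the order stated in
(\ref{size}). Theorem~\ref{th} is proved.

\end{document}
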